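\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\sfS}{{\sf S}}
\newcommand{\sfM}{{\sf M}}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

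\title{Vanishing viscosity for Hamilton--Jacobi equations with general Hamiltonians in $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the limit as $\eps\downarrow0$ of $\partial_tu=H(|\nabla u|)+\eps\Delta u$ on $\RCD(K,\infty)$ spaces, for continuous $H$ and bounded Lipschitz data. Gigli, Tamanini and Trevisan treated the quadratic Hamiltonian.
\begin{itemize}
\item[-] The solutions converge on every $\RCD(K,\infty)$ space if and only if $H$ is monotone, and the limit is then the metric viscosity solution. For each non-monotone $H$, convergence fails on a Gaussian Hilbert space.
\item[-] On proper spaces convergence holds without monotonicity, and $H$ may also depend on the point.
\end{itemize}
On $\RCD(K,N)$ spaces we obtain the rate $\sqrt\eps$, with a constant that does not depend on $H$ and is optimal for $K=0$ and integer $N$.
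\end{abstract}

\tableofcontents

\section{Introduction}

Viscosity solutions owe their name to a theorem of Crandall and Lions \cite{CL83}. In the Euclidean space, the solutions of
\begin{equation}\label{eq:visc}
\partial_tu^\eps=H(x,|\nabla u^\eps|)+\eps\Delta u^\eps,\qquad u^\eps_0=\varphi,
\end{equation}
converge as $\eps\downarrow0$ to the unique viscosity solution of
\begin{equation}\label{eq:hj}
\partial_tu=H(x,|\nabla u|),\qquad u_0=\varphi.
\end{equation}
No convexity of $H$ is needed, and the error is of order $\sqrt\eps$ \cite{CL84}.

Both equations make sense on a metric measure space, but they use different parts of the structure. The first belongs to Sobolev calculus and depends on the reference measure. The second involves only the distance. Its theory was developed by Ambrosio--Feng \cite{AF14} and Gangbo--\'Swi\k{e}ch \cite{GS15}; see \cite{MN23,LW26} for later work. One may therefore ask whether metric viscosity solutions are still limits of vanishing viscosity.

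For $H(r)=r^2$ the Cole--Hopf transform gives $u^\eps_t=\eps\log\h_{\eps t}e^{\varphi/\eps}$, where $\h_t$ is the heat flow, and the question becomes whether
\begin{equation}\label{eq:gtt}
\lim_{\eps\downarrow0}\eps\log\h_{\eps t}\big(e^{\varphi/\eps}\big)(x)=\sup_{y\in\X}\Big\{\varphi(y)-\frac{\sfd^2(x,y)}{4t}\Big\}.
\end{equation}
After the finite-dimensional result of Gigli--Tamanini \cite{GT21}, this was proved by Gigli--Tamanini--Trevisan \cite[Theorem 1.1]{GTT} on every $\RCD(K,\infty)$ space, for test functions $\varphi$ (which are in particular bounded and Lipschitz, with bounded Laplacian). Formula \eqref{eq:gtt} is a form of Varadhan's asymptotics. Related results include those of Hino--Ram\'irez \cite{HR03} for Dirichlet spaces, Tamanini's Gaussian bound \cite{Tam19}, and the Varadhan formula of Ohta--Suzuki \cite{OS25} for the non-linear heat flow. Being statements about the heat flow, they all correspond to the quadratic Hamiltonian. In another direction, vanishing viscosity on the Wasserstein space is studied in \cite{CT25}. We know of no convergence result for general Hamiltonians on $\RCD$ spaces, even in finite dimension.

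\medskip
\noindent\textbf{Main contributions}. We determine all the Hamiltonians $H(|\nabla u|)$ for which the method works on $\RCD(K,\infty)$ spaces. Fix positive numbers $s_k$ with $\sum_ks_k^2<\infty$, and let $\G$ be the Hilbert space $\ell^2$ with the measure $\bigotimes_{k\geq0}N(0,s_k^2)$. This is an $\RCD(K,\infty)$ space with $K=\min_ks_k^{-2}$, see \cite{ASZ09,AGS14b}. Equation \eqref{eq:visc} is well posed for bounded Lipschitz data by Proposition \ref{pro:exist}.

\begin{Theorem}[Theorems \ref{thm:monotone} and \ref{thm:counter}]\label{thm:1}
For a continuous function $H:[0,\infty)\to\R$ the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is monotone;
\item[(ii)] on every $\RCD(K,\infty)$ space and for every bounded Lipschitz $\varphi$, problem \eqref{eq:hj} has a unique viscosity solution $u$, and $u^\eps\to u$ uniformly on compact sets;
\item[(iii)] on $\G$, for every bounded Lipschitz $\varphi$, the functions $u^\eps$ converge pointwise as $\eps\downarrow0$.
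\end{itemize}
\end{Theorem}

The case $H(r)=r^2$ contains \cite[Theorem 1.1]{GTT}. Note that neither convexity nor growth plays any role. Our second result shows that the obstruction for non-monotone $H$ comes only from the lack of local compactness. We call $H:\X\times[0,\infty)\to\R$ \emph{admissible} if it is bounded and uniformly continuous on $\X\times[0,R]$ for every $R$ and, for some $C_H\geq0$,
\begin{equation}\label{eq:adm}
|H(x,r)-H(y,r)|\leq C_H(1+r)\,\sfd(x,y)\qquad\forall x,y\in\X,\ r\geq0.
\end{equation}
Every continuous $H=H(r)$ is admissible, with $C_H=0$.

\begin{Theorem}[Theorem \ref{thm:proper}]\label{thm:2}
On a proper $\RCD(K,\infty)$ space, the conclusion in (ii) holds for every admissible Hamiltonian.
\end{Theorem}

We do not treat $x$-dependent Hamiltonians on non-proper spaces. In finite dimension the convergence can be quantified.

\begin{Theorem}[Theorem \ref{thm:rate}]\label{thm:3}
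On an $\RCD(K,N)$ space with $1<N<\infty$, for every continuous $H=H(r)$ and every bounded Lipschitz $\varphi$,
\begin{equation}\label{eq:rate}
\sup_\X|u^\eps_t-u_t|\leq\Lip(\varphi)\bigg(\frac{2\,\Gamma(\frac{N+1}2)}{\Gamma(\frac N2)}\sqrt{\eps t}+\sqrt{(N-1)K^-}\,\eps t\bigg),
\end{equation}
where $K^-:=\max\{0,-K\}$. For $K=0$ and integer $N$ the constant is optimal.
\end{Theorem}

Let us describe the main ideas. The Euclidean proof tests \eqref{eq:visc} with $\frac12\sfd^2(\cdot,y)$, whose Laplacian need not be bounded above when $N=\infty$. We replace it with a Kantorovich potential $\phi$ from the uniform measure on $B_R(y)$ to the uniform measure on $B_\delta(y)$. In $B_R(y)$ this function satisfies
\[
\big||\nabla\phi|-\sfd(\cdot,y)\big|\leq\delta,\qquad\Delta\phi\leq\log\frac{\mm(B_R(y))}{\mm(B_\delta(y))}+2K^-R^2.
\]
The idea of bounding the Laplacian of a Kantorovich potential through the convexity of an entropy is due to Gigli \cite{Gig15}, in finite dimension. In infinite dimension, \cite{GTT,Gig23} bound the Laplacian along the Hopf--Lax flow in terms of that of the datum.

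These estimates suffice for Theorem \ref{thm:2}. They are not uniform in $y$, and without compactness we use them only for one of the two inequalities. For the other we write a nondecreasing $H$ as an infimum of convex Hamiltonians, in the spirit of the product formulas of Souganidis \cite{Sou85}. The flow of a convex Hamiltonian satisfies a commutation inequality with the heat flow, as is known in the quadratic case \cite{AGS15,BGL15}. Moreover, by the local Poincar\'e inequality, the heat flow at time $\eps$ commutes with finite minima of Lipschitz functions up to a dimension-free error $O(\sqrt\eps)$.

The counterexample rests on Baire's theorem. For fixed $\eps$ the value $u^\eps_t(0)$ is continuous with respect to pointwise convergence of the data. If $H$ is not monotone, its limit can be pushed up or down by modifying the datum along a remote coordinate of $\ell^2$.

\section{Preliminaries}

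\subsection{Calculus and heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space \cite{AGS14b,AGMR15} with full support and more than one point. In particular it is a complete and separable length space, and $\mm$ is finite on bounded sets. We fix an arbitrary time horizon $T>0$ and take $\eps\in(0,1]$.

We write $\sfd_y:=\sfd(\cdot,y)$. The bounded Lipschitz functions are denoted by $\Lip_b(\X)$, and the non-negative Lipschitz functions with bounded support by $\Lip_{bs}^+(\X)$. We fix $\frac1n$-Lipschitz cut-offs $\chi_n\in\Lip^+_{bs}(\X)$, with $\chi_n\leq1$ and $\chi_n=1$ on the ball of radius $n$ around a given point. The slopes of $f$ are
\[
\lip^\pm f(x):=\limsup_{y\to x}\frac{(f(y)-f(x))^\pm}{\sfd(x,y)},\qquad\lip f:=\max\{\lip^+f,\lip^-f\}.
\]
If $f$ is Lipschitz on bounded sets, then $\nabla f$ is defined by locality and $|\nabla f|\leq\lip^\pm f$ $\mm$-a.e.\ \cite{AGS14a}. We say that $\Delta f\leq g$ in an open ball $B$ if $-\int\la\nabla\xi,\nabla f\ra\,\d\mm\leq\int\xi g\,\d\mm$ for every $\xi\in\Lip_{bs}^+(\X)$ supported in $B$.

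The {\bf heat flow} acts on bounded functions through a symmetric Markov kernel which is absolutely continuous with respect to $\mm$. For $f\in C_b(\X)$ we have $\h_tf\to f$ pointwise as $t\downarrow0$. For $t\in(0,T]$ and some $C=C(K,T)$,
\begin{align}
\Lip(\h_tf)&\leq Ct^{-1/2}\|f\|_\infty&&\forall f\in L^\infty(\X),\label{eq:reg}\\
\Lip(\h_tf)\leq e^{-Kt}\Lip(f),\qquad|\nabla\h_tf|&\leq e^{-Kt}\h_t|\nabla f|&&\forall f\in\Lip_b(\X),\label{eq:be}\\
\h_t(f^2)-(\h_tf)^2&\leq Ct\Lip(f)^2&&\forall f\in\Lip_b(\X).\label{eq:poinc}
\end{align}
See \cite{AGS14b,AGMR15,AGS15,Sav14}; statements given there for Sobolev functions extend to $\Lip_b(\X)$ by considering $\chi_nf$. We also have the {\bf Sobolev-to-Lipschitz property}: if $f\in W^{1,2}(\X)$ and $|\nabla f|\leq L$, then $f$ has an $L$-Lipschitz representative.

If $f\in D(\Delta)$, then $|\nabla f|\in W^{1,2}(\X)$ and
\begin{equation}\label{eq:hess}
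\int\big|\nabla|\nabla f|\big|^2\,\d\mm\leq\int\big((\Delta f)^2-K|\nabla f|^2\big)\,\d\mm,
\end{equation}
see \cite[Corollary 3.3.9]{Gig18} and \cite{DGP21}. If in addition $f\in\Lip_b(\X)$ and $\Delta f\in W^{1,2}(\X)$, the {\bf Bochner inequality} \cite{Sav14} states that for every non-negative $\xi\in W^{1,2}\cap L^1\cap L^\infty(\X)$
\begin{equation}\label{eq:bochner}
2\int\xi\la\nabla f,\nabla\Delta f\ra\,\d\mm\leq-\int\big(\la\nabla\xi,\nabla|\nabla f|^2\ra+2K\xi|\nabla f|^2\big)\,\d\mm.
\end{equation}

\subsection{Optimal transport on \texorpdfstring{$\RCD$}{RCD} spaces}

We need two facts. First, two probability measures with bounded densities and bounded supports are joined by an optimal plan $\ppi$, concentrated on geodesics, whose time marginals are all bounded by $C\mm$ for some $C$ \cite{Raj12}. In particular $\ppi$ is a test plan.

Second, let $\Ent(\rho\nu\,|\,\nu):=\int\rho\log\rho\,\d\nu$ and $\Ent:=\Ent(\cdot\,|\,\mm)$. If $\xi\mm$ and $\nu$ are probability measures with bounded densities and bounded supports, the {\bf evolution variational inequality} \cite{AGS14b,AGMR15} gives
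\begin{equation}\label{eq:evi}
\limsup_{t\downarrow0}\frac{W_2^2((\h_t\xi)\mm,\nu)-W_2^2(\xi\mm,\nu)}{2t}\leq\Ent(\nu)-\Ent(\xi\mm)-\frac K2W_2^2(\xi\mm,\nu).
\end{equation}

\subsection{Metric viscosity solutions}

For an admissible $H$ and $\kappa,p\geq0$ put
\[
H^\kappa(x,p):=\max\{H(x,r):r\geq0,\ |r-p|\leq\kappa\}.
\]
This is continuous in $(\kappa,x,p)$. The following is the slope-based notion of \cite{AF14,GS15}, in the formulation of \cite{GS15}. Slopes are taken in the space variable, and $^*$ denotes the upper semicontinuous envelope.

\begin{Definition}
A test pair consists of locally Lipschitz functions $\psi_1,\psi_2$ on $(0,T)\times\X$, with continuous time derivatives, such that $\lip\psi_1=\lip^-\psi_1$ is continuous. A bounded uniformly continuous $u:[0,T]\times\X\to\R$ is a viscosity subsolution for $H$ if, for every test pair,
\[
\partial_t(\psi_1+\psi_2)(t,x)\leq H^\kappa\big(x,\lip\psi_1(t,x)\big),\qquad\kappa:=(\lip\psi_2)^*(t,x),
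\]
at every local maximum point $(t,x)$ of $u-\psi_1-\psi_2$. It is a supersolution if $-u$ is a subsolution for $-H$. It is a viscosity solution of \eqref{eq:hj} if it is both and $u_0=\varphi$.
\end{Definition}

Since $\X$ is a length space, $\psi_1=\theta(t)+\frac k2\sfd_y^2$ is allowed for $\theta\in C^1$ and $k\geq0$. The next lemma is standard in the theory; we include a proof because our spaces need not be geodesic. We use Ekeland's principle in the following form. If $F$ is upper semicontinuous and bounded above on $J\times Y$, with $J$ compact and $Y$ complete, then for each $\kappa>0$ there is $(\bar t,\bar y)$ at which $F\geq\sup F-\kappa$ and $F(t,y)-\kappa\sfd_Y(y,\bar y)$ is maximal. We call it a $\kappa$-Ekeland point. Products carry the sum of the distances.

\begin{Lemma}\label{le:viscosity}
Let $H$ be admissible.
\begin{itemize}
\item[(i)] Let $u$ be bounded and uniformly continuous. Assume that
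\begin{equation}\label{eq:special}
\theta'(t_0)\leq H^\kappa\big(x_0,k\,\sfd(x_0,y)\big)
\end{equation}
whenever $\theta\in C^1([0,T])$, $\psi=\frac k2\sfd_y^2+\kappa\sfd_{x_0}$ with $k,\kappa>0$, $t_0\in(0,T)$, and all maximizing sequences of $u-\theta-\psi$ on $[0,T]\times\X$ converge to $(t_0,x_0)$. Then $u$ is a subsolution.
\item[(ii)] If $u$ is a subsolution, $v$ is a supersolution and $u_0\leq v_0$, then $u\leq v$.
\item[(iii)] If $u_n$ is a subsolution for $H_n$, $u_n\to u$ uniformly, and $H_n\to H$ uniformly on each $\X\times[0,R]$, then $u$ is a subsolution for $H$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Replacing $\theta$ by $\theta+(t-t_0)^2$ and $\kappa$ by $\kappa'\downarrow\kappa$, we see that \eqref{eq:special} holds as soon as $(t_0,x_0)$ is a global maximum point.

Now let $\psi=\psi_1+\psi_2$ come from a test pair and let $u-\psi$ have a local maximum at $(t_0,x_0)$. Add $(t-t_0)^2+\sfd_{x_0}^2$ to $\psi_2$, which does not alter the inequality to be proved. Let $Q$ be a small closed cylinder around $(t_0,x_0)$, and let $(\bar t,\bar x,\bar s,\bar y)$ be an $\eta$-Ekeland point of
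\[
u(t,x)-\psi(s,y)-\frac{\sfd^2(x,y)+(t-s)^2}{2\eta}\qquad\text{on }[0,T]\times\X\times Q.
\]
By uniform continuity both $(\bar t,\bar x)$ and $(\bar s,\bar y)$ tend to $(t_0,x_0)$ as $\eta\downarrow0$. Put $p:=\sfd(\bar x,\bar y)/\eta$. Varying $(s,y)$ and using the length property, we find that at $(\bar s,\bar y)$
\[
\partial_t\psi=\frac{\bar t-\bar s}\eta,\qquad\lip^-\psi\leq p+\eta,\qquad\lip\psi\geq p-\eta.
\]
Hence $|p-\lip\psi_1|\leq\lip\psi_2+\eta$ there. Varying $(t,x)$, \eqref{eq:special} gives $(\bar t-\bar s)/\eta\leq H^\eta(\bar x,p)$. We conclude by letting $\eta\downarrow0$.

(ii) Otherwise, for some $\sigma>0$, the supremum of
\[
u(t,x)-v(s,y)-\frac{\sfd^2(x,y)+(t-s)^2}{2\eta}-\frac\sigma{T-t}-\frac\sigma{T-s}
\]
is bounded below by a positive constant independent of $\eta$. At a $\kappa$-Ekeland point with $\kappa\leq\eta$ we have $\sfd^2(\bar x,\bar y)+(\bar t-\bar s)^2\leq C\eta$. Uniform continuity then gives $\bar t,\bar s>0$ for small $\eta$ and, comparing with $(\bar t,\bar x,\bar s,\bar x)$, also $\sfd^2(\bar x,\bar y)/\eta\to0$. Choose $\kappa$ so small that $|H(x,r)-H(x,p)|\leq\eta$ for $p\leq\sqrt{C/\eta}$ and $|r-p|\leq\kappa$. The two viscosity inequalities and \eqref{eq:adm} yield
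\[
2\sigma T^{-2}\leq2\eta+C_H\big(\sfd(\bar x,\bar y)+\sfd^2(\bar x,\bar y)/\eta\big),
\]
which is false for small $\eta$.

(iii) In the situation of (i), the $\frac1n$-Ekeland points $(t_n,x_n)$ of $u_n-\theta-\psi$ converge to $(t_0,x_0)$ and satisfy $\theta'(t_n)\leq H_n^{\kappa+1/n}(x_n,k\,\sfd(x_n,y))$. This gives \eqref{eq:special}.
\end{proof}

\section{Comparison and gradient estimates for the viscous equation}

In this section we solve \eqref{eq:visc} and obtain bounds independent of $\eps$. Let $\U$ be the space of bounded continuous functions $u$ on $[0,T]\times\X$ such that $\sup_t\Lip(u_t)<\infty$ and $t\mapsto u_t$ belongs to $W^{1,2}((0,T),L^2(B))$ for every ball $B$. For $u\in\U$ and $f\in L^\infty((0,T)\times\X)$, we write $\partial_tu-\eps\Delta u\leq f$ if for a.e.\ $t$
\[
\int\big(\xi\,\partial_tu_t+\eps\la\nabla\xi,\nabla u_t\ra\big)\,\d\mm\leq\int\xi f_t\,\d\mm\qquad\forall\xi\in\Lip^+_{bs}(\X).
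\]
By the separability of $W^{1,2}(\X)$ it makes no difference whether the exceptional times depend on $\xi$. The reverse inequality and the equality are understood in the same way.

\begin{Lemma}\label{le:linear}
Let $\varphi\in\Lip_b(\X)$ and $f\in L^\infty((0,T)\times\X)$. Then
\begin{equation}\label{eq:duhamel}
u_t:=\h_{\eps t}\varphi+\int_0^t\h_{\eps(t-s)}f_s\,\d s
\end{equation}
belongs to $\U$ and solves $\partial_tu-\eps\Delta u=f$. If $z\in\U$ satisfies $\partial_tz-\eps\Delta z\leq f$ and $z_0\leq\varphi$, then $z\leq u$.
\end{Lemma}

\begin{proof}
The Lipschitz bound follows from \eqref{eq:reg} and \eqref{eq:be}. Continuity then follows from
\begin{equation}\label{eq:time}
|u_{t+s}(x)-u_t(x)|\leq s\|f\|_\infty+\big(\Lip(u_t)+2\|u_t\|_\infty\big)\,\h_{\eps s}(\sfd_x\wedge1)(x).
\end{equation}
If $\varphi$ and $f$ have bounded support, the spectral theorem gives $\partial_tu,\Delta u\in L^2((0,T)\times\X)$, and the equation holds a.e. For $\chi\in\Lip^+_{bs}(\X)$, mollification in time justifies the identity
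\[
\frac\d{\d t}\,\frac12\int\chi^2|\nabla u|^2\,\d\mm=-\int\partial_tu\,\big(\chi^2\Delta u+2\chi\la\nabla\chi,\nabla u\ra\big)\,\d\mm.
\]
Multiplying the equation by $\chi^2\partial_tu$ we therefore get
\[
\iint\chi^2|\partial_tu|^2\,\d\mm\,\d t\leq\eps\int\chi^2|\nabla\varphi|^2\,\d\mm+\iint\big(\chi|f|+2\eps|\nabla\chi||\nabla u|\big)^2\,\d\mm\,\d t.
\]
For general data we apply this to $\chi_n\varphi$ and $\chi_nf$. The solutions converge pointwise and boundedly to $u$. Their gradients and time derivatives are bounded in $L^2$ on bounded sets, hence converge weakly there. This proves the first claim.

For the second we may assume $f=0$ and $\varphi=0$. Fix $t$ and $\xi\in\Lip^+_{bs}(\X)$, and put $\xi_s:=\h_{\eps(t-s)}\xi$. Testing with $\chi_n\xi_s$ gives
\[
\frac\d{\d s}\int\chi_nz_s\xi_s\,\d\mm\leq\eps\int\big(z_s\la\nabla\chi_n,\nabla\xi_s\ra-\xi_s\la\nabla\chi_n,\nabla z_s\ra\big)\,\d\mm\leq\frac Cn,
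\]
since $\xi_s$ and $|\nabla\xi_s|$ are bounded in $L^1(\X)$ by \eqref{eq:be}. Thus $\int z_t\xi\,\d\mm\leq0$.
\end{proof}

If $H$ is admissible, then for all $\sigma,R>0$ there is $A>0$ such that
\begin{equation}\label{eq:quad}
|H(x,r)-H(x,r')|\leq\sigma+A|r-r'|^2\qquad\forall x\in\X,\ r,r'\in[0,R].
\end{equation}
This allows us to apply the Cole--Hopf transform to differences of solutions.

\begin{Proposition}[Comparison]\label{pro:comp}
Let $H$ be admissible, $c\geq0$, and $f\geq0$ bounded. Let $u,v\in\U$ satisfy
\[
\partial_tu-\eps\Delta u\leq H(\cdot,|\nabla u|)+c+f,\qquad\partial_tv-\eps\Delta v\geq H(\cdot,|\nabla v|)-f.
\]
For every $\sigma>0$ there are $\lambda,C>0$, depending only on $\sigma,\eps,H$ and on bounds for the sup norms and the spatial Lipschitz constants of $u,v$, such that
\begin{equation}\label{eq:stab}
e^{\lambda(u_t-v_t-(c+\sigma)t)}\leq\h_{\eps t}e^{\lambda(u_0-v_0)}+C\int_0^t\h_{\eps(t-s)}f_s\,\d s.
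\end{equation}
In particular, if $f=0$ then $u_t-v_t\leq\sup(u_0-v_0)+ct$.
\end{Proposition}

\begin{proof}
By \eqref{eq:quad}, $w:=u-v-(c+\sigma)t$ satisfies $\partial_tw-\eps\Delta w\leq A|\nabla w|^2+2f$. Put $\lambda:=A/\eps$ and $z:=e^{\lambda w}\in\U$. Testing with $\lambda z\xi$ gives $\partial_tz-\eps\Delta z\leq2\lambda zf$, and Lemma \ref{le:linear} applies.
\end{proof}

The gradient estimate below comes from the Bochner inequality, as does the one in \cite{GTT}.

\begin{Proposition}\label{pro:exist}
Let $H$ be admissible and $\varphi\in\Lip_b(\X)$. Then \eqref{eq:visc} has a unique solution $u^\eps\in\U$, and
\begin{equation}\label{eq:bounds}
\|u^\eps_t\|_\infty\leq\|\varphi\|_\infty+t\sup|H(\cdot,0)|,\qquad1+\Lip(u^\eps_t)\leq e^{(C_H+K^-\eps)t}\big(1+\Lip(\varphi)\big).
\end{equation}
\end{Proposition}

\begin{proof}
Uniqueness and the first bound follow from Proposition \ref{pro:comp}.

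\noindent{\bf Regular data}. Assume that $\varphi\in D(\Delta)$ and that $H$ is bounded, $\Lambda$-Lipschitz in $r$, and zero for $x$ outside a ball. Consider the map $f\mapsto H(\cdot,|\nabla u|)$, with $u$ given by \eqref{eq:duhamel}. By \eqref{eq:reg} it is a contraction of $L^\infty((0,T)\times\X)$ for the norm $\|e^{-\lambda t}f\|_\infty$, if $\lambda$ is large. Its fixed point $f$ gives a solution $u\in\U$.

Since $f\in L^2((0,T)\times\X)$, we have $u\in L^2((0,T),D(\Delta))$. By \eqref{eq:hess} and the chain rule, $f\in L^2((0,T),W^{1,2}(\X))$ and
\[
|\nabla f|\leq C_H(1+|\nabla u|)+\Lambda\big|\nabla|\nabla u|\big|.
\]
The spectral theorem, applied now in $W^{1,2}(\X)$, gives $\partial_tu,\Delta u\in L^2((0,T),W^{1,2}(\X))$. Thus $g:=|\nabla u|^2$ belongs to $W^{1,2}((0,T),L^2(\X))\cap L^2((0,T),W^{1,2}(\X))$, with $\partial_tg=2\la\nabla u,\nabla f+\eps\nabla\Delta u\ra$. By \eqref{eq:bochner}, for a.e.\ $t$ and every $\xi$ allowed there,
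\[
\int\xi\,\partial_tg\,\d\mm\leq\int\big(\xi\,b(g)+\Lambda\xi|\nabla g|-\eps\la\nabla\xi,\nabla g\ra\big)\,\d\mm,\qquad b(z):=2C_H(\sqrt z+z)+2K^-\eps z.
\]
Let $\ell'=b(\ell)$ with $\ell(0)>\Lip(\varphi)^2$, and take $\xi:=(g-\ell)^+$. As $b$ is Lipschitz on $[\ell(0),\infty)$,
\[
\frac\d{\d t}\,\frac12\int\xi^2\,\d\mm\leq\int\big(C\xi^2+\Lambda\xi|\nabla\xi|-\eps|\nabla\xi|^2\big)\,\d\mm\leq C'\int\xi^2\,\d\mm.
\]
Hence $g\leq\ell$. Since $(1+\sqrt\ell)'\leq(C_H+K^-\eps)(1+\sqrt\ell)$, the Sobolev-to-Lipschitz property gives \eqref{eq:bounds}.

\noindent{\bf General data}. Put $R:=e^{(C_H+K^-)T}(1+\Lip(\varphi))$ and
\[
\varphi_n:=\h_{1/n}(\chi_n\varphi),\qquad H_n(x,r):=\chi_n(x)\,n\int_0^{1/n}H\big(x,(r+s)\wedge R\big)\,\d s.
\]
These data are regular, $\Lip(\varphi_n)\leq\Lip(\varphi)+o(1)$ and $C_{H_n}\leq C_H+o(1)$. So the solutions $u^n$ are uniformly bounded and, for large $n$, $R$-Lipschitz in space. The functions $\varphi_n-\varphi$ and $\sup_{r\leq R}|H_n(\cdot,r)-H(\cdot,r)|$ tend to zero pointwise and boundedly. By \eqref{eq:stab} and dominated convergence, $(u^n)$ is a Cauchy sequence at every point. Its limit $u$ satisfies the second bound in \eqref{eq:bounds}.

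Testing the difference of two equations with $\chi^2(u^n-u^m)$, where $\chi\in\Lip^+_{bs}(\X)$, gives
\[
\eps\iint\chi^2|\nabla(u^n-u^m)|^2\,\d\mm\,\d t\leq\int\chi^2(\varphi_n-\varphi_m)^2\,\d\mm+C\iint\chi|u^n-u^m|\,\d\mm\,\d t\longrightarrow0.
\]
Thus $H_n(\cdot,|\nabla u^n|)\to H(\cdot,|\nabla u|)$ boundedly and, along a subsequence, a.e. We pass to the limit in \eqref{eq:duhamel} and conclude by Lemma \ref{le:linear}.
\end{proof}

\begin{Corollary}\label{cor:compact}
Every sequence $\eps_j\downarrow0$ has a subsequence along which $u^{\eps_j}$ converges, uniformly on compact subsets of $[0,T]\times\X$, to a bounded Lipschitz function $u$ with $u_0=\varphi$.
\end{Corollary}

\begin{proof}
By \eqref{eq:bounds} and \eqref{eq:time},
\[
|u^\eps_t(x)-u^\eps_s(y)|\leq C\Big(|t-s|+\sfd(x,y)+\sup_{r\leq\eps T}\h_r(\sfd_x\wedge1)(x)\Big),
\]
with $C$ independent of $\eps$. For each $x$ the last term vanishes as $\eps\downarrow0$. It is therefore enough to extract a subsequence converging on a countable dense set.
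\end{proof}

\section{Approximate Laplacian comparison and maximum principle}

We first construct the substitute for the squared distance.

\begin{Proposition}\label{pro:barrier}
Let $y\in\X$ and $0<\delta<R$. There is a function $\phi$, Lipschitz on bounded sets, such that
\begin{subequations}
\begin{align}
\tfrac12\big((\sfd_y-\delta)^+\big)^2\leq\phi&\leq\tfrac12(\sfd_y+\delta)^2&&\text{in }\X,\label{eq:b1}\\
\big||\nabla\phi|-\sfd_y\big|&\leq\delta&&\mm\text{-a.e.\ in }B_R(y),\label{eq:b2}\\
\Delta\phi&\leq\log\frac{\mm(B_R(y))}{\mm(B_\delta(y))}+2K^-R^2&&\text{in }B_R(y).\label{eq:b3}
\end{align}
\end{subequations}
\end{Proposition}

\begin{proof}
Let $\mu,\nu$ be the normalized restrictions of $\mm$ to $B_R(y)$ and $B_\delta(y)$, and let $\ppi$ be an optimal geodesic test plan from $\mu$ to $\nu$. By Kantorovich duality there is a bounded Lipschitz function $g$ on $B_\delta(y)$, with $\sup g=0$, such that
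\[
\phi(x):=\inf_{z\in B_\delta(y)}\big\{\tfrac12\sfd^2(x,z)-g(z)\big\}
\]
satisfies
\begin{equation}\label{eq:dual}
\phi(\gamma_0)+g(\gamma_1)=\tfrac12\sfd^2(\gamma_0,\gamma_1)\qquad\text{for }\ppi\text{-a.e.\ }\gamma.
\end{equation}
The definition gives \eqref{eq:b1}, the Lipschitz property, and $\lip\phi\leq\sfd_y+\delta$.

Put $D:=\sfd(\gamma_0,\gamma_1)$. By \eqref{eq:dual}, for $\ppi$-a.e.\ $\gamma$,
\[
\Big(s-\frac{s^2}2\Big)D^2\leq\phi(\gamma_0)-\phi(\gamma_s)\leq D\int_0^s|\nabla\phi|(\gamma_r)\,\d r.
\]
The time marginals of $\ppi$ are bounded by $C\mm$. Approximating $|\nabla\phi|$ in $L^1$ by continuous functions, we deduce that $|\nabla\phi|(\gamma_r)\to|\nabla\phi|(\gamma_0)$ in $L^1(\ppi)$ as $r\downarrow0$. Hence $|\nabla\phi|(\gamma_0)\geq D\geq\sfd_y(\gamma_0)-\delta$, which completes \eqref{eq:b2}. (This is the argument of the metric Brenier theorem in \cite{AGS14a}.)

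To prove \eqref{eq:b3}, take $\xi\in\Lip_{bs}^+(\X)$ supported in $B_R(y)$ with $\int\xi\,\d\mm=1$. The plan $\ppi':=\mm(B_R(y))\,\xi(\gamma_0)\,\ppi$ has initial marginal $\xi\mm$; call $\nu'$ its final marginal. Relative entropy decreases under push-forward, so $\Ent(\nu'|\nu)\leq\Ent(\ppi'|\ppi)=\Ent(\xi\mm\,|\,\mu)$. In other words,
\[
\Ent(\nu')-\Ent(\xi\mm)\leq\log\frac{\mm(B_R(y))}{\mm(B_\delta(y))}.
\]
Choose $n$ with $\chi_n=1$ on $B_R(y)$. Identity \eqref{eq:dual} holds $\ppi'$-a.e., while $(\chi_n\phi)(x)+g(z)\leq\frac12\sfd^2(x,z)$ everywhere, because $\phi\geq0$. Therefore
\[
\tfrac12W_2^2((\h_t\xi)\mm,\nu')-\tfrac12W_2^2(\xi\mm,\nu')\geq\int\chi_n\phi\,(\h_t\xi-\xi)\,\d\mm=-t\int\la\nabla\phi,\nabla\xi\ra\,\d\mm+o(t).
\]
Since $W_2(\xi\mm,\nu')\leq2R$, the claim follows from \eqref{eq:evi}.
\end{proof}

In the rest of the section $H$ is admissible and $u^\eps$ solves \eqref{eq:visc} with a fixed datum $\varphi\in\Lip_b(\X)$.

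\begin{Lemma}\label{le:local}
Let $B=B_{R+1}(y)$ and let $\Psi$ be Lipschitz on $[0,T]\times B$, with $\Delta\Psi_t\leq g_t$ in $B$ for some bounded $g$. Assume that $O:=\{(t,x)\in[0,T]\times B:u^\eps>\Psi\}$ is contained in $(0,T]\times B_R(y)$ and that, for some $\sigma>0$,
\[
\partial_t\Psi-\eps g\geq H(\cdot,|\nabla\Psi|)+\sigma\qquad\text{a.e.\ in }O.
\]
Then $O$ is empty.
\end{Lemma}

\begin{proof}
Put $w:=u^\eps-\Psi$ and $\lambda:=A/\eps$, with $A$ as in \eqref{eq:quad}. Let $F(z):=\int_0^z(e^{\lambda s}-1)^+\,\d s$. The function $F'(w_t)$, extended by zero outside $B$, is in $\Lip^+_{bs}(\X)$. Testing with it we get
\[
\frac\d{\d t}\int_BF(w_t)\,\d\mm\leq\int_{\{w_t>0\}}\big(A(e^{\lambda w_t}-1)-\eps\lambda e^{\lambda w_t}\big)|\nabla w_t|^2\,\d\mm\leq0.
\]
Since $F(w_0)=0$, we have $w\leq0$ a.e., hence everywhere by continuity.
\end{proof}

Together, the last two results give a maximum principle of Omori--Yau type. No compactness is required.

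\begin{Proposition}\label{pro:max}
Let $\theta\in C^1([0,T])$, $\psi=\frac k2\sfd_y^2+\kappa\sfd_z$ with $k>0$, $\kappa\geq0$, and $\sigma>0$. For every sufficiently small $\eps$ there is $(t,x)\in[0,T]\times\X$ such that
\begin{equation}\label{eq:almost}
(u^\eps-\theta-\psi)(t,x)>M_\eps-\sigma,\qquad M_\eps:=\sup(u^\eps-\theta-\psi),
\end{equation}
and either $t=0$ or $\theta'(t)\leq H^{\kappa+\sigma}(x,k\,\sfd(x,y))+\sigma$.
\end{Proposition}

\begin{proof}
By \eqref{eq:bounds}, the points satisfying \eqref{eq:almost} lie in $[0,T]\times B_R(y)$ for some $R$ independent of $\eps$. Let $B:=B_{R+1}(y)$. Let $\phi_y,\phi_z$ be given by Proposition \ref{pro:barrier} for balls that contain $B$ and are centred at $y$ and $z$. The function $\rho:=\sqrt{2\phi_z+\delta}$ satisfies, in $B$,
\[
|\rho-\sfd_z|\leq\delta+\sqrt\delta,\qquad|\nabla\rho|\leq\frac{\sfd_z+\delta}\rho\leq1+2\sqrt\delta.
\]
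Testing \eqref{eq:b3} with $\xi/\rho$ shows that $\Delta\rho$ is bounded above in $B$. We may thus fix $\delta$ so small that $\tilde\psi:=k\phi_y+\kappa\rho$ satisfies, in $B$,
\[
|\tilde\psi-\psi|\leq\sigma/4,\qquad\big||\nabla\tilde\psi|-k\sfd_y\big|\leq\kappa+\sigma,\qquad\Delta\tilde\psi\leq C,
\]
with $C$ independent of $\eps$.

Let $\eps C\leq\sigma/2$ and put $\Psi:=\theta+\tilde\psi+M_\eps-\sigma/2$. The set $O=\{u^\eps>\Psi\}$ is not empty, and its points satisfy \eqref{eq:almost}. If the statement failed, $O$ would not meet $\{t=0\}$, and a.e.\ in $O$ we would have $\partial_t\Psi-\eps C\geq H(\cdot,|\nabla\Psi|)+\sigma/2$. This contradicts Lemma \ref{le:local}.
\end{proof}

\section{The vanishing viscosity limit}

We repeatedly use the fact that $-u^\eps$ solves \eqref{eq:visc} with $-H$ and $-\varphi$ in place of $H$ and $\varphi$.

\subsection{Proper spaces}

\begin{Theorem}\label{thm:proper}
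Let $(\X,\sfd,\mm)$ be a proper $\RCD(K,\infty)$ space, $H$ admissible and $\varphi\in\Lip_b(\X)$. Then \eqref{eq:hj} has a unique viscosity solution $u$, and $u^\eps\to u$ uniformly on compact sets.
\end{Theorem}

\begin{proof}
Let $u=\lim_ju^{\eps_j}$ be as in Corollary \ref{cor:compact}, and let $\theta,\psi,t_0,x_0$ be as in Lemma \ref{le:viscosity}(i). Apply Proposition \ref{pro:max} with $\sigma_j\to0$ slowly enough, obtaining points $(t_j,x_j)$. They lie in a bounded set, where the convergence is uniform since $\X$ is proper. So they form a maximizing sequence for $u-\theta-\psi$, and converge to $(t_0,x_0)$. In particular $t_j>0$ for large $j$, and \eqref{eq:special} follows in the limit.

Thus $u$ is a subsolution and, by symmetry, a supersolution. By Lemma \ref{le:viscosity}(ii) the solution is unique, so the whole family converges.
\end{proof}

\subsection{Monotone Hamiltonians}

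\begin{Theorem}\label{thm:monotone}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, $H:[0,\infty)\to\R$ continuous and monotone, and $\varphi\in\Lip_b(\X)$. Then \eqref{eq:hj} has a unique viscosity solution $u$, and $u^\eps\to u$ uniformly on compact sets.
\end{Theorem}

\begin{proof}
{\bf Reductions}. Uniqueness is Lemma \ref{le:viscosity}(ii). By symmetry we take $H$ nondecreasing. It is then a locally uniform limit of nondecreasing Lipschitz functions $H_n$. The Lipschitz bound in \eqref{eq:bounds} is the same for all these Hamiltonians. Hence, by Proposition \ref{pro:comp}, the corresponding solutions converge to $u^\eps$ uniformly in $(\eps,t,x)$. By Lemma \ref{le:viscosity}(iii) it suffices to treat $H_n$. So we assume that $H$ is $\Lambda$-Lipschitz with $\Lambda>0$ and, adding a constant, that $H\geq1$. Put $L:=\Lip(\varphi)$.

\smallskip
\noindent{\bf A product formula}. For $\alpha\geq0$, the function $H_\alpha(r):=H(\alpha)+\Lambda(r-\alpha)^+$ is convex, nondecreasing and not smaller than $H$. Define
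\[
\sfS^\alpha_tf(x):=tH(\alpha)+\sup_{\sfd(x,y)\leq\Lambda t}\big\{f(y)-\alpha\,\sfd(x,y)\big\},\qquad\sfM_tf:=\inf_{\alpha\geq0}\sfS^\alpha_tf.
\]
These operators preserve order and commute with the addition of constants.

Let $f$ be bounded and $L$-Lipschitz. In a length space the supremum of $f$ on a closed ball is $L$-Lipschitz both in the centre and in the radius. Hence $\sfS^\alpha_tf$ is Lipschitz in $t$, and $\sfS^\alpha_tf$ and $\sfM_tf$ are $L$-Lipschitz in $x$. Moreover $\sfS_t^\alpha f$ is $2\Lambda t$-Lipschitz in $\alpha$, and equals $f+tH(\alpha)$ for $\alpha\geq L$. So the infimum can be restricted to $[0,L]$, and $\sfM_tf\leq f+tH(L)$.

By the triangle inequality,
\[
\sfS^\alpha_{t+s}f(x)\geq sH(\alpha)+\sfS^\alpha_tf(z)-\alpha\,\sfd(x,z)\qquad\text{if }\sfd(x,z)\leq\Lambda s.
\]
Taking first $z=x$, and then $z\to x$ with $s=\sfd(x,z)/\Lambda$, we obtain
\begin{equation}\label{eq:super}
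\partial_t\sfS^\alpha_tf\geq H_\alpha(\lip^+\sfS^\alpha_tf)\geq H_\alpha(|\nabla\sfS^\alpha_tf|)\qquad\text{for a.e.\ }(t,x).
\end{equation}
Fix $\tau>0$ and put $U_n:=(\sfM_\tau)^n\varphi$. We claim that
\begin{equation}\label{eq:sandwich}
U_n-C\sqrt\tau\leq\liminf_{\eps\downarrow0}u^\eps_{n\tau}\leq\limsup_{\eps\downarrow0}u^\eps_{n\tau}\leq U_n\qquad\text{on }\X,\text{ for }n\tau\leq T,
\end{equation}
with $C$ independent of $\tau$ and $n$.

\smallskip
\noindent{\bf Upper bound}. We prove by induction that
\begin{equation}\label{eq:upper}
u^\eps_{n\tau}\leq\h_{\eps n\tau}U_n+o(1)\qquad\text{uniformly on $\X$ as }\eps\downarrow0.
\end{equation}
This suffices, since $\h_{\eps n\tau}U_n\to U_n$ pointwise. The case $n=0$ is trivial. Assume \eqref{eq:upper} for $n-1$, fix $\alpha$, and for $t\in[0,\tau]$ set
\[
f_t:=\sfS^\alpha_tU_{n-1},\qquad s(t):=\eps((n-1)\tau+t),\qquad w_t:=\h_{s(t)}f_t.
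\]
Then $w$ has the form \eqref{eq:duhamel}, with source $\h_{s(t)}(\partial_tf_t)$. By \eqref{eq:super}, Jensen's inequality and \eqref{eq:be},
\[
\partial_tw-\eps\Delta w\geq H_\alpha\big(\h_{s(t)}|\nabla f_t|\big)\geq H_\alpha(|\nabla w|)-C\eps\geq H(|\nabla w|)-C\eps.
\]
Proposition \ref{pro:comp} gives $u^\eps_{n\tau}\leq\h_{\eps n\tau}g_\alpha+o(1)$, where $g_\alpha:=\sfS^\alpha_\tau U_{n-1}$.

Given $\sigma>0$, choose a finite set $I\subset[0,L]$ such that $\min_{\alpha\in I}g_\alpha\leq U_n+\sigma$ on $\X$. For $s=\eps n\tau$ and every $x$, \eqref{eq:poinc} yields
\[
\min_{\alpha\in I}\h_sg_\alpha(x)\leq\h_s\Big(\min_{\alpha\in I}g_\alpha\Big)(x)+\sum_{\alpha\in I}\h_s\big(|g_\alpha-\h_sg_\alpha(x)|\big)(x)\leq\h_sU_n(x)+\sigma+C\,\#I\,\sqrt\eps.
\]
Since $\sigma$ is arbitrary, \eqref{eq:upper} follows.

\smallskip
\noindent{\bf Lower bound}. Put $\eta:=\sqrt\tau$ and
\[
v^\eps(s,y):=\inf_{(t,x)\in[0,T]\times\X}\Big\{u^\eps(t,x)+\frac{\sfd^2(x,y)+(t-s)^2}{2\eta}\Big\},\qquad v:=\liminf_{\eps\downarrow0}v^\eps.
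\]
As $v^\eps\leq u^\eps$, it is enough to prove, by induction on $n$, that
\begin{equation}\label{eq:lower}
v(n\tau,\cdot)\geq U_n-e_n,\qquad e_n:=\frac\eta2\big(L^2+H(L)^2\big)+n\,\frac{(1+\Lambda^2)\tau^2}{2\eta}.
\end{equation}
Fix $s=n\tau$ and $y$, and choose $\eps_j\downarrow0$ with $v^{\eps_j}(s,y)\to v(s,y)$. Proposition \ref{pro:max}, applied to $-u^{\eps_j}$, gives points $(t_j,x_j)$ which realize the infimum up to $o(1)$ and satisfy either $t_j=0$ or
\begin{equation}\label{eq:jet}
\frac{s-t_j}\eta\geq H(p_j)-o(1),\qquad p_j:=\frac{\sfd(x_j,y)}\eta.
\end{equation}
If $t_j=0$ infinitely often, Young's inequality gives
\[
v(s,y)\geq\inf_x\Big\{\varphi(x)+\frac{\sfd^2(x,y)+s^2}{2\eta}\Big\}\geq\varphi(y)+sH(L)-e_0\geq U_n(y)-e_n.
\]
Otherwise \eqref{eq:jet} holds for large $j$, which forces $n\geq1$ because $H\geq1$. The sequence $(p_j)$ is bounded, so we may assume that $p_j\to\alpha$. Let $z$ satisfy $r:=\sfd(y,z)\leq\Lambda\tau$. Using $(t_j,x_j)$ as a competitor,
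\[
v^{\eps_j}(s-\tau,z)\leq v^{\eps_j}(s,y)+p_jr-\tau\,\frac{s-t_j}\eta+\frac{r^2+\tau^2}{2\eta}+o(1).
\]
Let $j\to\infty$. By \eqref{eq:jet} and the inductive hypothesis,
\[
U_{n-1}(z)-\alpha\,\sfd(y,z)+\tau H(\alpha)\leq v(s,y)+e_n.
\]
The supremum over $z$ of the left-hand side is $\sfS^\alpha_\tau U_{n-1}(y)\geq U_n(y)$. This proves \eqref{eq:lower}, and hence \eqref{eq:sandwich}.

\smallskip
\noindent{\bf Identification of the limit}. By \eqref{eq:sandwich}, every limit $u$ given by Corollary \ref{cor:compact} satisfies
\begin{equation}\label{eq:product}
\big\|u_t-(\sfM_{t/n})^n\varphi\big\|_\infty\leq C\sqrt{t/n}.
\end{equation}
So the whole family converges. It remains to show that $u$ is a viscosity solution.

Let $\theta,\psi,t_0,x_0$ be as in Lemma \ref{le:viscosity}(i), and put $p:=k\,\sfd(x_0,y)$. For each $\tau$ choose $(n,x)$, with $n\tau\leq T$, maximizing $U_n(x)-\theta(n\tau)-\psi(x)$ up to $\tau^2$. By \eqref{eq:product}, $(n\tau,x)\to(t_0,x_0)$ as $\tau\downarrow0$. Since $U_n=\sfM_\tau U_{n-1}$ and $\sfM_\tau$ preserves order,
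\[
\theta(n\tau)-\theta((n-1)\tau)\leq\sfM_\tau\psi(x)-\psi(x)+\tau^2\leq\tau H(\alpha)+\tau^2,
\]
where $\alpha:=k\,\sfd(x,y)+k\Lambda\tau+\kappa$. Hence $\theta'(t_0)\leq H(p+\kappa)$, which is \eqref{eq:special}.

For the supersolution property, suppose that all minimizing sequences of $u-\theta+\psi$ converge to $(t_0,x_0)$. We must show that $\theta'(t_0)\geq H(q)$, where $q:=(p-\kappa)^+$. As before we find $(n\tau,x)\to(t_0,x_0)$ with
\[
\theta(n\tau)-\theta((n-1)\tau)\geq\sfM_\tau(-\psi)(x)+\psi(x)-\tau^2.
\]
For $\alpha\geq q$, the competitor $x$ gives $\sfS^\alpha_\tau(-\psi)(x)+\psi(x)\geq\tau H(q)$. If $q>0$, choose $z$ with $\sfd(x,z)\leq\Lambda\tau$ and $\sfd(z,y)\leq\sfd(x,y)-\Lambda\tau+\tau^2$. Then $\psi(x)-\psi(z)\geq\Lambda\tau q-o(\tau)$, so that, uniformly in $\alpha<q$,
\[
\sfS^\alpha_\tau(-\psi)(x)+\psi(x)\geq\tau\big(H(\alpha)+\Lambda(q-\alpha)\big)-o(\tau)\geq\tau H(q)-o(\tau).
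\]
Dividing by $\tau$ and letting $\tau\downarrow0$ completes the proof.
\end{proof}

The argument of the last step also applies with the Hopf--Lax semigroup in place of $\sfM_\tau$. It gives the known fact that the right-hand side of \eqref{eq:gtt} is the viscosity solution for $H(r)=r^2$. Thus \eqref{eq:gtt} is a special case of Theorem \ref{thm:monotone}.

\subsection{Non-monotone Hamiltonians}

We use some classical facts about $\partial_tw=G(\nabla w)$ in $\R^n$, for continuous $G$ and Lipschitz data \cite{CL83,Ish84}. There is a unique Lipschitz viscosity solution. It depends monotonically on the datum, and it is stable under locally uniform convergence of equi-Lipschitz data. For a convex datum $g$ it is given by Hopf's formula $w(t,x)=\sup_q\{q\cdot x-g^*(q)+tG(q)\}$ \cite{BE84}.

\begin{Theorem}\label{thm:counter}
Let $H:[0,\infty)\to\R$ be continuous and not monotone. Then there are $\varphi\in\Lip_b(\G)$ and $t_*>0$ such that
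\[
\liminf_{\eps\downarrow0}u^\eps(t_*,0)<\limsup_{\eps\downarrow0}u^\eps(t_*,0).
\]
\end{Theorem}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we find $0\leq a_0<b<c$ with $H(b)<\min\{H(a_0),H(c)\}$. Choose a level strictly between these two numbers, and let $a$ be the last point of $[a_0,b]$ at which $H$ takes this value. Put
\[
G(q):=H\big(\sqrt{a^2+q^2}\big)-H(a),\qquad\beta:=\sqrt{b^2-a^2},\qquad\gamma:=\sqrt{c^2-a^2}.
\]
Then $G$ is even, $G(0)=0$, $G<0$ on $(0,\beta]$, and $G(\gamma)>0$.

\smallskip
\noindent{\bf Two profiles}. Let $w^\pm$ be the solutions of $\partial_tw=G(\partial_\zeta w)$ in $\R$ with data
\[
g^-(\zeta):=\min\{1,(1-\beta\zeta)^+\},\qquad g^+(\zeta):=\min\{1,\gamma|\zeta|\}.
\]
Thus $g^-(0)=1$ and $g^+(0)=0$. We claim that at the origin the order is eventually reversed.

Hopf's formula for the datum $(1-\beta\zeta)^+$ gives
\[
w^-(t,0)\leq\max_{0\leq q\leq\beta}\{q/\beta+tG(q)\}\longrightarrow0\qquad\text{as }t\to\infty.
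\]
Next let $C:=\max_{|q|\leq\gamma}|G(q)|>0$. Since $w^+\geq g^+-Ct$, we have $w^+(t,\zeta)\geq Ct$ if $2Ct\leq1$ and $\gamma|\zeta|\geq2Ct$. As $\lambda\downarrow0$, the functions $\lambda^{-1}w^+(\lambda t,\lambda\zeta)$ converge locally uniformly to the solution with datum $\gamma|\zeta|$. By comparison with affine solutions, the latter is at least $\gamma|\zeta|+tG(\gamma)$. Hence $w^+(t,\zeta)\geq tG(\gamma)/2$ if $t$ is small and $\gamma|\zeta|\leq2Ct$. So $\inf w^+(t,\cdot)>0$ for some small $t$. Constants are solutions, so this lower bound persists. We can therefore fix $t_*$ with $w^-(t_*,0)<w^+(t_*,0)$, and we take $T>t_*$.

The functions $a\zeta_0+tH(a)+w^\pm(t,\zeta)$ solve $\partial_tW=H(|\nabla W|)$ in the variables $(\zeta_0,\zeta)\in\R^2$. Let $\vartheta(\zeta_0):=a\max\{-R,\min\{\zeta_0,R\}\}$, and let $W^\pm$ be the solutions with the bounded data $\vartheta(\zeta_0)+g^\pm(\zeta)$. By stability we can fix $R$ so large that
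\[
A^-:=W^-(t_*,0)<W^+(t_*,0)=:A^+.
\]

\smallskip
\noindent{\bf Lifting to $\G$}. Let $\mathcal K$ be the set of $\gamma$-Lipschitz functions $g:\ell^2\to[0,1]$, with the topology of pointwise convergence. It is compact and metrizable. For $g\in\mathcal K$, let $F_\eps(g)$ be the value at $(t_*,0)$ of the solution of \eqref{eq:visc} on $\G$ with datum $\vartheta(x_0)+g(x)$. By Proposition \ref{pro:comp}, $F_\eps$ preserves order. By \eqref{eq:stab}, \eqref{eq:bounds} and dominated convergence, it is continuous on $\mathcal K$.

For $k\geq1$, the functions $g_k^\pm(x):=g^\pm(x_k)$ belong to $\mathcal K$. On functions of $(x_0,x_k)$, the heat flow and the gradient of $\G$ reduce to those of $\R^2$ with the measure $N(0,s_0^2)\otimes N(0,s_k^2)$. So, by Lemma \ref{le:linear} and uniqueness, $F_\eps(g_k^\pm)$ can be computed on this proper space, where Theorem \ref{thm:proper} applies. A metric viscosity solution in $\R^2$ is a classical viscosity solution, because every $C^1$ function can serve as $\psi_1$. Hence
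\begin{equation}\label{eq:cyl}
\lim_{\eps\downarrow0}F_\eps(g_k^\pm)=A^\pm\qquad\forall k\geq1.
\end{equation}

\smallskip
\noindent{\bf The category argument}. For $n\geq1$ consider the open subsets of $\mathcal K$
\[
\mathcal O^-_n:=\bigcup_{\eps<1/n}\{F_\eps<A^-+\tfrac1n\},\qquad\mathcal O^+_n:=\bigcup_{\eps<1/n}\{F_\eps>A^+-\tfrac1n\}.
\]
Let $g\in\mathcal K$. By \eqref{eq:cyl}, $\min\{g,g^-_k\}\in\mathcal O^-_n$ and $\max\{g,g^+_k\}\in\mathcal O^+_n$ for all $k$ and $n$. Since $x_k\to0$ for every $x\in\ell^2$, we have $g^-_k\to1$ and $g^+_k\to0$ pointwise. Thus both $\min\{g,g^-_k\}$ and $\max\{g,g^+_k\}$ converge to $g$, and all the sets $\mathcal O^\pm_n$ are dense. By Baire's theorem they have a common element $g$. For it,
\[
\liminf_{\eps\downarrow0}F_\eps(g)\leq A^-<A^+\leq\limsup_{\eps\downarrow0}F_\eps(g).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:1}: (i)$\Rightarrow$(ii) is Theorem \ref{thm:monotone}, (ii)$\Rightarrow$(iii) is obvious, and (iii)$\Rightarrow$(i) is Theorem \ref{thm:counter}.

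\section{On the rate of convergence in finite dimension}

Let $(\X,\sfd,\mm)$ be an $\RCD(K,N)$ space with $1<N<\infty$, and put $\kappa_0:=\sqrt{(N-1)K^-}$. The space is proper. By \cite{Gig15} and the inequality $s\coth s\leq1+s$, for every $y\in\X$ we have
\begin{equation}\label{eq:lapcomp}
|\nabla\sfd_y|=1\quad\mm\text{-a.e.},\qquad\Delta\tfrac12\sfd_y^2\leq N+\kappa_0\sfd_y.
\end{equation}
The space-time Wasserstein estimate of \cite{EKS15} gives $\h_s(\sfd_x\wedge1)(x)\leq C(K,N,T)\sqrt s$ for $s\leq T$. By \eqref{eq:time}, $u^\eps$ is then uniformly continuous.

\begin{Theorem}\label{thm:rate}
Let $H:[0,\infty)\to\R$ be continuous and $\varphi\in\Lip_b(\X)$. Then \eqref{eq:rate} holds. For $K=0$ and integer $N$, the constant cannot be lowered.
\end{Theorem}

\begin{proof}
We may assume $L:=\Lip(\varphi)>0$. Define
\[
P(s,r):=\frac1{2\sqrt\pi}\int_0^\infty\Big(1-(1+4\lambda s)^{-N/2}\,e^{-\frac{\lambda r^2}{1+4\lambda s}}\Big)\frac{\d\lambda}{\lambda^{3/2}}.
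\]
For $s>0$ this is a smooth function of $(s,r^2)$, and direct computation gives
\[
P_s=P_{rr}+\frac{N-1}rP_r,\qquad P(0,r)=r,\qquad P(s,0)=\frac{2\,\Gamma(\frac{N+1}2)}{\Gamma(\frac N2)}\sqrt s.
\]
The formula shows that $P$ increases with $N$, while $P_r$ is non-negative and decreases with $N$. For $N=1$, $P$ is the heat flow of $|r|$ on the line. Hence $P\geq r$ and $0\leq P_r\leq1$.

Fix $\delta>0$ and put $\Phi(t,r):=L\big(P(\delta+\eps t,r)+\kappa_0\eps t\big)$. By \eqref{eq:lapcomp} and the chain rule,
\begin{equation}\label{eq:Phi}
\eps\Delta\Phi(t,\sfd_y)\leq\partial_t\Phi(t,\sfd_y),\qquad|\nabla\Phi(t,\sfd_y)|=\Phi_r(t,\sfd_y).
\end{equation}
The function
\[
v(t,y):=\max_{x\in\X}\big\{u^\eps(t,x)-\Phi(t,\sfd(x,y))\big\}
\]
is bounded and uniformly continuous, and $v_0\leq\varphi$. We claim that it is a viscosity subsolution.

Let $\psi=\frac k2\sfd_z^2+\kappa\sfd_{y_0}$, and suppose that all maximizing sequences of $v-\theta-\psi$ converge to $(t_0,y_0)$, with $t_0\in(0,T)$. The function
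\[
F(t,x):=u^\eps(t,x)-\Phi(t,\sfd(x,y_0))-\theta(t)
\]
has compact superlevel sets. It attains its maximum $M$ exactly on a set of the form $\{t_0\}\times Z$. For $x\in Z$, the map $y\mapsto\Phi(t_0,\sfd(x,y))+\psi(y)$ is minimal at $y_0$. Moving $y$ towards $x$ and towards $z$, and recalling that $\Phi_r(t_0,0)=0$, we get
\[
\big|\Phi_r(t_0,\sfd(x,y_0))-k\,\sfd(y_0,z)\big|\leq\kappa\qquad\forall x\in Z.
\]
Suppose that $\theta'(t_0)>H^\kappa(k\,\sfd(y_0,z))$. By compactness, for small $\sigma>0$ we then have $t>0$ and $\theta'(t)\geq H\big(\Phi_r(t,\sfd(x,y_0))\big)+\sigma$ on the non-empty set $\{F>M-\sigma\}$. In view of \eqref{eq:Phi}, this contradicts Lemma \ref{le:local} with $\Psi:=\Phi(t,\sfd_{y_0})+\theta+M-\sigma$. The claim follows from Lemma \ref{le:viscosity}(i).

By Lemma \ref{le:viscosity}(ii) we have $v\leq u$, and so $u^\eps(t,y)\leq u(t,y)+\Phi(t,0)$. Letting $\delta\downarrow0$ gives one half of \eqref{eq:rate}, and the other follows by symmetry.

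Finally, take $\X=\R^N$, $H=0$ and $\varphi(x)=\min\{|x|,1\}$. Then $u_t(0)=0$, while $u^\eps_t(0)/P(\eps t,0)\to1$ as $\eps\downarrow0$. So the constant is optimal.
\end{proof}

\end{document}
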